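\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\demph}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\title{The uniform measure of a metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Leinster and Roff proposed that the canonical measure on a compact metric
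space is the large-scale limit of its measures of maximum entropy, and asked
how this \emph{uniform measure} is related to Hausdorff measure. We answer the
question for all Ahlfors regular spaces. Maximum entropy obeys a Weyl law
whose density is a universal function of the statistics of the blow-ups of
the space, and this law determines every limit of maximising measures. No
positive definiteness is assumed.

On a regular rectifiable space, the uniform measure exists. It is Hausdorff
measure in dimensions one and two, but it can differ from Hausdorff measure on
a smooth Finsler $3$-manifold. On the limit set of a convex cocompact Kleinian
group it is the Patterson--Sullivan measure. A second Weyl law, valid in
probability, applies to random spaces that need not have a Hausdorff
probability measure. It shows that maximising entropy recovers the volume
measure of the Brownian sphere, the area measure of Liouville quantum gravity
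and the natural length of SLE.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines where the measures of maximum entropy on a metric space
go as the space is scaled up.

The problem comes from Leinster and Roff~\cite{LR}. Extending a theorem of
Leinster and Meckes on finite spaces~\cite{LM}, they showed that a whole family
of entropies on a compact metric space $X$ has a common maximiser and a common
maximum. The exponential of that maximum is the \emph{maximum diversity}
\[
D(X)=\sup_\mu\Bigl(\iint e^{-d(x,y)}\d\mu(x)\d\mu(y)\Bigr)^{-1},
\]
where $\mu$ runs over the probability measures on $X$. Write $tX$ for $X$ with
its distances multiplied by $t$. If the maximising measures of $tX$ converge as
$t\to\infty$, their limit is called the \emph{uniform measure} of $X$.

This definition involves no dimension, gauge function or symmetry group, which
makes it an attractive candidate for the canonical measure on a metric space.
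But it has been tested on few spaces. Leinster and Roff identified the uniform
measure of finite spaces, of homogeneous spaces of negative type, and of
subsets of $\R^n$ of positive volume. They asked how it is related to Hausdorff
measure in general (\cite{LR}, Section~10, Question~3). All three of their
proofs use a transitive group, or a reduction to one, together with positive
definiteness of the kernel $e^{-td}$. Without positive definiteness,
maximising entropy is not even a convex problem.

\paragraph{The Weyl law}
Let $m$ be a measure on $X$ that gives balls of radius $s$ mass of order
$s^\alpha$. The \emph{scenery} at $x\in X$ and scale $t$ is the pointed metric
measure space $(X,td,t^\alpha m,x)$. On a manifold it converges to the tangent
space. On a fractal it usually does not converge, but if $x$ is random then it
may converge in distribution, to a law $P_x$. Our main result
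(Theorem~\ref{thm:main} and Corollary~\ref{cor:all}) is that these laws govern
maximum entropy.

\begin{theorem*}
There is a function $\theta$, defined on laws of pointed metric measure spaces,
with the following property. Let $(X,d,m)$ be a compact Ahlfors
$\alpha$-regular space whose sceneries converge in distribution to
$(P_x)_{x\in X}$ along some sequence of scales $t\to\infty$. Then along that
sequence:
\begin{enumerate}[(i)]
\item $t^{-\alpha}D(tA)\to\int_A\theta(P_x)\d m(x)$ for every compact
$A\subseteq X$;
\item all maximising measures of $tX$ converge to the normalisation of
$\theta(P_x)\d m(x)$.
\end{enumerate}
Moreover, on any compact Ahlfors regular space, every sequence of scales
tending to $\infty$ has a subsequence along which the sceneries converge in
distribution.
\end{theorem*}

We call~(i) a Weyl law, by analogy with eigenvalue asymptotics. Meckes showed
that the growth exponent of $D(tX)$ is the Minkowski dimension of
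$X$~\cite{Meckes15}; the Weyl law gives the leading term.

\paragraph{Geometric consequences}
Suppose that $X$ is also $n$-rectifiable and that $m$ is Hausdorff measure.
Then $X$ has a tangent normed space $V$ at almost every point, and the uniform
measure exists. Writing $\omega_n$ for the volume of the Euclidean unit ball,
we prove that
\[
\theta(V)\geq\frac{1}{n!\,\omega_n},
\]
with equality exactly when $V$ embeds isometrically in $L^1$. Hence the uniform
measure is normalised Hausdorff measure on Riemannian manifolds, on
non-collapsed RCD spaces, and on all regular rectifiable spaces of dimension at
most two. In dimension three, the two measures can differ even for a smooth
Finsler metric.

The uniform measure also exists on every compact equiregular sub-Riemannian
manifold. On the boundary at infinity of a closed negatively curved manifold,
and on the limit set of a convex cocompact Kleinian group, it is the
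Patterson--Sullivan measure.

\paragraph{Random spaces}
Many spaces from probability theory are not regular, and have Hausdorff measure
zero in their own dimension. They nevertheless carry natural measures, each
built by a method adapted to the model. Section~\ref{S_random} shows that
maximum entropy finds these measures.

\begin{theorem*}
As $t\to\infty$, the maximising measures of $tX$ converge in probability to the
normalisation of:
\begin{enumerate}[(i)]
\item the volume measure, if $X$ is the Brownian sphere;
\item the quantum area measure, if $X$ is a compact set of positive area in a
$\gamma$-quantum cone with its Liouville metric, for any $\gamma\in(0,2)$;
\item the natural length measure, if $X$ is a segment of two-sided whole-plane
$\mathrm{SLE}_\kappa$, for any $\kappa\in(0,8)$;
\item the occupation measure, if $X$ is a segment of Brownian motion in $\R^n$,
for any $n\geq2$.
\end{enumerate}
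\end{theorem*}

Two limitations should be stated. Apart from planar Brownian motion, we do not
prove almost sure convergence in these examples. Also, the definition
in~\cite{LR} requires $tX$ to have a unique maximising measure for large $t$.
We prove instead that \emph{all} maximising measures have the same limit. For
subsets of Euclidean space there is no difference.

\paragraph{Method and earlier work}
We cut $tX$ at random into well-separated cells of bounded diameter, by a rule
that is local and uses only the metric and the measure. Then $D(tX)$ is close
to the sum of the maximum diversities of the cells, and that sum is an average
of one continuous function of the scenery. The optimisation inside a cell is
never solved. Convexity is replaced by the equality of the maximum diversities
of orders $2$ and $\infty$, which is part of the main theorem of~\cite{LR}.

Several of the ideas come from elsewhere. The cutting rule adapts the
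exponential shifts of Miller, Peng and Xu~\cite{MPX}. That such decompositions
make global quantities depend only on local statistics is familiar for graphs
of bounded degree~\cite{Elek}. Distributions of sceneries are a standard tool
in fractal geometry~\cite{Hochman}. Our use of subadditivity for random curves
follows the classical treatment of the range of a random walk~\cite{Kingman}.

The closest analogues of our results concern other quantities: minimal Riesz
energy on rectifiable subsets of Euclidean space~\cite{BHS}, covering numbers
of self-similar sets~\cite{Lalley}, and covering numbers in Liouville quantum
gravity~\cite{GS}. In the last of these, Gwynne and Sung already show that the
Liouville metric determines the area measure, and we use one of their
estimates. For magnitude, the counterpart of $D$ for signed measures,
large-scale asymptotics are known for Euclidean sets of positive
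volume~\cite{BC} and for a class of smooth manifolds~\cite{GGL}. At a fixed
scale, maximising measures have recently been studied on trees~\cite{Bouafia}
and on balls of dimensions two and three~\cite{Dajani}.

\paragraph*{Structure of the paper}
Section~\ref{S_set} contains the elementary inequalities for $D$.
Section~\ref{S_scenery} defines $\theta$, and Sections~\ref{S_local}
and~\ref{S_main} prove the main theorem. Sections~\ref{S_rect}
and~\ref{S_limit} apply it to spaces with tangents and to limit sets. Random
spaces are treated in Section~\ref{S_random}, and Section~\ref{S_open} lists
some open questions.

\paragraph*{Conventions}
Measures are positive Borel measures, and finite measures converge weakly. The
ball $B(x,s)$ is closed, and $A^s$ is the closed $s$-neighbourhood of $A$.
Hausdorff measure $\HH^n$ is normalised so that the unit ball of every
$n$-dimensional normed space has measure $\omega_n$. For $J\subseteq\R$, we
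write $|J|$ for its Lebesgue measure.

\section{Maximum diversity as a set function}
\label{S_set}

For finite measures $\nu$ and $\pi$ of compact support in a metric space, put
\[
(K\nu)(x)=\int e^{-d(x,y)}\d\nu(y),\qquad \ip{\nu}{\pi}=\int K\nu\d\pi.
\]
The \demph{diversity of order $q$} of a probability measure $\mu$ is
$D_q(\mu)=(\int(K\mu)^{q-1}\d\mu)^{1/(1-q)}$, interpreted as a limit when
$q=1$ or $\infty$. Its logarithm is the entropy of order $q$.

\begin{thm}[Leinster and Roff~\cite{LR}, Theorem~7.1 and Proposition~6.3]
\label{thm:LR}
On a nonempty compact metric space $X$, the number $D(X)=\sup_\mu D_q(\mu)$ is
the same for all $q\in[0,\infty]$. Some $\mu$ attains all of these suprema, and
any such $\mu$ satisfies $K\mu=1/D(X)$ on $\supp\mu$.
\end{thm}

Such a $\mu$ is called \demph{maximising}. We put $D(\emptyset)=0$. The cases
$q=0$, $2$ and $\infty$ show that for nonzero finite measures $\nu$ on $X$,
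\begin{align}
D(X)&\geq\int\frac{\d\nu}{K\nu},\label{eq:zero}\\
D(X)&=\max_\nu\frac{\nu(X)^2}{\ip{\nu}{\nu}}
=\max_\nu\bigl(2\nu(X)-\ip{\nu}{\nu}\bigr),\label{eq:two}\\
\nu(X)&\leq D(X)\sup_{\supp\nu}K\nu.\label{eq:infty}
\end{align}
An \demph{optimal measure} on $X$ is a measure $\nu=D(X)\mu$ with $\mu$
maximising. It has mass $D(X)$ and satisfies $K\nu=1$ on its support.

\begin{lem}
\label{lem:basic}
Let $A$ and $B$ be compact subsets of a metric space.
\begin{enumerate}[(i)]
\item\label{b:restrict} If $\nu$ is optimal on $A$, then $\nu(B)\leq D(B)$. In
particular, each atom of $\nu$ has mass at most $1$.
\item\label{b:sub} $D(A)\leq D(A\cup B)\leq D(A)+D(B)$, and
$D(A)\leq e^{\diam A}$.
\item\label{b:near} If $A\subseteq B^r$, then $D(A)\leq e^{2r}D(B)$.
\item\label{b:super} If $d(A,B)\geq s>0$, then
$D(A\cup B)\geq D(A)+D(B)-2e^{-s}D(A)D(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
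For~(\ref{b:restrict}), apply~\eqref{eq:infty} to the restriction of $\nu$ to
$B$. Subadditivity follows by taking $\nu$ optimal on $A\cup B$, and the rest
of~(\ref{b:sub}) is clear from~\eqref{eq:two}. For~(\ref{b:near}) and any
$r'>r$, there is a Borel map $A\to B$ moving each point by at most $r'$.
Pushing $\nu$ forward along it multiplies $\ip{\nu}{\nu}$ by at most
$e^{2r'}$. For~(\ref{b:super}), substitute the sum of optimal measures on $A$
and $B$ into the last expression in~\eqref{eq:two}.
\end{proof}

\begin{defn}
A probability measure $\mu$ on a compact metric space $X$ is its
\demph{uniform measure} if $\mu_t\to\mu$ as $t\to\infty$ for every choice of
maximising measures $\mu_t$ on $tX$.

A metric space obeys the \demph{Weyl law} with exponent $\alpha$ and measure
$\sigma$ if $t^{-\alpha}D(tA)\to\sigma(A)<\infty$ for every compact subset $A$.
We also use this term when $t\to\infty$ along a given sequence.
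\end{defn}

When maximising measures are unique, as they are in Euclidean space
(\cite{LR}, Proposition~8.8), the first definition is Definition~9.2
of~\cite{LR}.

\begin{lem}
\label{lem:uniform}
Let $\mu$ be a probability measure on a compact metric space $X$. Suppose that
along some sequence of scales, $\limsup D(tA)/D(tX)\leq\mu(A)$ for all compact
$A\subseteq X$. Then all maximising measures of $tX$ converge to $\mu$ along
that sequence. In particular, a Weyl law with measure $\sigma\neq0$ implies
convergence to $\sigma/\sigma(X)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(\ref{b:restrict}), $\mu_t(A)\leq D(tA)/D(tX)$. Now
apply the portmanteau theorem.
\end{proof}

\section{Sceneries and cells}
\label{S_scenery}

Let $\MM$ be the set of isomorphism classes of quadruples $(Y,d,m,o)$, where
$(Y,d)$ is a complete separable metric space, $m$ is a measure of full support
that is finite on bounded sets, and $o\in Y$. We give $\MM$ the topology of
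pointed measured Gromov convergence, which is separable and
metrisable~\cite{GMS}. Thus $Y_k\to Y$ when all the spaces embed isometrically
in one complete separable space, in such a way that $o_k\to o$ and
$\int\phi\d m_k\to\int\phi\d m$ for every bounded continuous $\phi$ of bounded
support. Pointed measured Gromov--Hausdorff convergence implies convergence in
$\MM$.

\begin{defn}
Let $\alpha>0$. A nonempty compact metric space $X$ with a finite measure $m$
is \demph{weakly $\alpha$-regular} if there are a constant $c>0$ and a Borel
function $M\colon X\to(0,\infty]$, finite almost everywhere, such that for all
$x\in X$,
\begin{equation}
\label{eq:regular}
m(B(x,s))\geq cs^\alpha\quad(0<s\leq1),\qquad
m(B(x,s))\leq M(x)s^\alpha\quad(s>0).
\end{equation}
It is \demph{Ahlfors $\alpha$-regular} if $M$ can be taken constant.
\end{defn}

In the Ahlfors regular case, $m$ is comparable to $\alpha$-dimensional
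Hausdorff measure, and may be replaced by it. Note that~\eqref{eq:regular}
holds for $(X,td,t^\alpha m)$ with the same $c$ and $M$, whenever $t\geq1$.

\begin{defn}
The \demph{scenery} of such a space at the point $x$ and scale $t$ is
\[
S_t(x)=(X,td,t^\alpha m,x)\in\MM.
\]
Let $(P_x)_{x\in X}$ be a measurable family of probability measures on $\MM$.
The sceneries \demph{converge in distribution} to $(P_x)$ if the image of $m$
under $x\mapsto(x,S_t(x))$ converges to the measure $\mathrm{d}m(x)\d P_x$ on
$X\times\MM$.
\end{defn}

Equivalently, writing $P_x(\Phi)=\int\Phi\d P_x$,
\begin{equation}
\label{eq:scenery}
\int f(x)\Phi(S_t(x))\d m(x)\to\int f(x)P_x(\Phi)\d m(x)
\end{equation}
for all continuous $f$ on $X$ and bounded continuous $\Phi$ on $\MM$. By
density, \eqref{eq:scenery} then holds for all $f\in L^1(m)$. If $S_t(x)$
itself converges for almost every $x$, then~\eqref{eq:scenery} holds with each
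$P_x$ a point mass.

We now construct the test function to which~\eqref{eq:scenery} will be applied.
It depends on four positive parameters $\lambda$, $R$, $\epsilon$ and $L$.

Let $(Y,d,m,o)\in\MM$. Take a Poisson process $\Pi$ on $Y$ of intensity
$\lambda m$, and give its points $y$ independent exponential marks $u_y$ of
rate $\epsilon$. Points of $\Pi$ at the same location are regarded as distinct.
For $y\in\Pi$ with $u_y\leq L$, the \demph{cell} $C_y$ is the set of $x\in\Pi$
such that
\begin{equation}
\label{eq:cell}
u_y-d(x,y)>0\quad\text{and}\quad u_y-d(x,y)>u_z-d(x,z)+R
\end{equation}
for all $z\in\Pi\setminus\{y\}$ with $u_z\leq L$. If $u_y>L$, put
$C_y=\emptyset$.

\begin{lem}
\label{lem:cells}
The cell $C_y$ lies in $B(y,L)$ and depends only on the marked points in
$B(y,2L+R)$. If $x\in C_y$ and $x'\in C_z$ with $y\neq z$, then $d(x,x')>R$.
\end{lem}

\begin{proof}
The first inequality in~\eqref{eq:cell} gives $d(x,y)<L$, and it implies the
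second whenever $d(x,z)\geq L+R$. For the last statement, add the second
inequality to its counterpart for $x'\in C_z$. This gives
\[
2R<\bigl(d(x,z)-d(x',z)\bigr)+\bigl(d(x',y)-d(x,y)\bigr)\leq2d(x,x').\qedhere
\]
\end{proof}

Add to $\Pi$ an extra point at $o$, with an independent mark, and define
\[
F(Y,d,m,o)=\lambda\,\E\,D(C_o).
\]

\begin{lem}
\label{lem:cts}
The function $F\colon\MM\to\R$ is bounded and continuous.
\end{lem}

\begin{proof}
We have $0\leq F\leq\lambda e^{2L}$ by Lemma~\ref{lem:basic}(\ref{b:sub}). Let
$Y_k\to Y$, with all the spaces embedded in a common one. Choose a ball about
$o$ of radius greater than $2L+R$ whose boundary is $m$-null. The restrictions
of the $m_k$ to this ball converge to the restriction of $m$. By Skorokhod's
theorem, we can couple the marked Poisson processes in the ball so that almost
surely, the number of points and their marks are eventually constant and their
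positions converge.

The marks are independent of the positions and have continuous laws. So almost
surely, none of the finitely many inequalities defining $C_o$ in the limit is
an equality. The cells $C_o$ therefore converge in Hausdorff distance, or are
all empty. By Lemma~\ref{lem:basic}(\ref{b:near}), their maximum diversities
converge, and bounded convergence completes the proof.
\end{proof}

\begin{defn}
The \demph{diversity density} of a probability measure $P$ on $\MM$ is
\[
\theta(P)=\limsup_{\lambda\to\infty}\,\limsup_{R\to\infty}\,
\limsup_{\epsilon\to0}\,\limsup_{L\to\infty}\,P(F)\in[0,\infty],
\]
where $\lambda$, $R$, $1/\epsilon$ and $L$ run through the positive integers.
If $P$ is the point mass at $Y$, we write $\theta(Y)$.
\end{defn}

\section{A local formula for maximum diversity}
\label{S_local}

\textbf{\textit{In this section, $(X,d,m)$ is weakly $\alpha$-regular.}} We
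show that $D(A)$ is approximately the integral over $A$ of the function
$F(x)=F(X,d,m,x)$.

Put $\tau(R)=\int_R^\infty e^{-s}s^\alpha\d s$. By Fubini's theorem
and~\eqref{eq:regular},
\begin{equation}
\label{eq:tail}
\int e^{-\epsilon\max\{L,d(x,y)\}}\d m(y)
=\int_L^\infty\epsilon e^{-\epsilon s}m(B(x,s))\d s
\leq M(x)\epsilon^{-\alpha}\tau(\epsilon L)
\end{equation}
for all $\epsilon>0$ and $L\geq0$. Fix a further parameter $r\in(0,1]$. The
errors in the approximation are measured by the constant
$\kappa=e^{2r+\epsilon R}/(1-e^{-\lambda cr^\alpha})$ and the bounded functions
\begin{align*}
b(x)&=\lambda\min\{1,\ \lambda M(x)\tau(R)/r\},\\
b'(x)&=\lambda\min\{1,\ e^{-\epsilon L}+\lambda M(x)\epsilon^{-\alpha}
\tau(\epsilon L)\}.
\end{align*}

We will use Mecke's formula: for nonnegative measurable $g$, the expectation of
$\sum_{y\in\Pi}g(y,\Pi)$ is $\lambda\int\E\,g(y,\Pi\cup\{y\})\d m(y)$, where
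the added point has an independent mark (\cite{LP}, Theorem~4.1). In
particular, for Borel sets $A$,
\begin{equation}
\label{eq:mecke}
\E\sum_{y\in\Pi\cap A}D(C_y)=\int_AF\d m.
\end{equation}

\begin{prop}
\label{prop:lower}
For every compact $A\subseteq X$,
\[
\int_A(F-b)\d m\leq(1+r)D(A)+\lambda m(A^L\setminus A).
\]
\end{prop}

\begin{proof}
Call $x\in\Pi$ \emph{crowded} if $\sum_{z\in\Pi,\ d(x,z)>R}e^{-d(x,z)}>r$. By
Mecke's formula, Markov's inequality, and~\eqref{eq:tail} with $(1,R)$ in place
of $(\epsilon,L)$, the expected number of crowded points in $A$ is at most
$\int_Ab\d m$.

For $y\in\Pi\cap A$, let $C'_y$ be the set of uncrowded points of $C_y\cap A$.
Choose an optimal measure $\nu_y$ on $C'_y$ (zero if $C'_y$ is empty), and put
$\nu=\sum_y\nu_y$. At a point $x\in\supp\nu_y$, we have $(K\nu_y)(x)=1$. The
other summands consist of atoms of mass at most $1$ at points of $\Pi$, all at
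distance greater than $R$ from $x$ by Lemma~\ref{lem:cells}. Since $x$ is not
crowded, $(K\nu)(x)\leq1+r$. Hence by~\eqref{eq:infty},
\[
\sum_{y\in\Pi\cap A}D(C'_y)=\nu(A)\leq(1+r)D(A).
\]
Deleting a point from a cell lowers its maximum diversity by at most $1$. The
cells are disjoint, and each deleted point is either a crowded point of $A$ or
a point of $A^L\setminus A$. Taking expectations and using~\eqref{eq:mecke}
gives the result.
\end{proof}

\begin{prop}
\label{prop:upper}
For every compact $A\subseteq X$,
\[
D(A)\leq\kappa\int_{A^{r+L}}(F+b')\d m.
\]
\end{prop}

\begin{proof}
First we pass from $A$ to the finite set $Z=\Pi\cap A^r$. Let $\pi$ be optimal
on $A$. Each point of $A$ lies in $Z^r$ with probability at least
$1-e^{-\lambda cr^\alpha}$, and
$\pi(A\cap Z^r)\leq e^{2r}D(Z)$ by Lemma~\ref{lem:basic}(\ref{b:restrict})
and~(\ref{b:near}). Therefore
\begin{equation}
\label{eq:sample}
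(1-e^{-\lambda cr^\alpha})D(A)\leq e^{2r}\,\E\,D(Z).
\end{equation}

Now condition on the positions of the points of $\Pi$, and fix $x\in Z$. Give
each $y\in\Pi$ the \emph{score} $u_y-d(x,y)$. For every real $v$, we have
$\Pr(u_y>v+R)\geq e^{-\epsilon R}\Pr(u_y>v)$. So, conditioning on the other
marks, the probability that $y$ beats all other scores by more than $R$ is at
least $e^{-\epsilon R}$ times the probability that $y$ has the top score.
Summing over $y$, with probability at least $e^{-\epsilon R}$ there is a point
$y$ that beats all other scores by more than $R$.

The score of this $y$ is at least the score of $x$, which is $u_x>0$. Hence
$x\in C_y$ unless $u_y>\max\{L,d(x,y)\}$. It follows that $x$ belongs to some
cell with probability at least $e^{-\epsilon R}-p_x$, where
\[
p_x=\min\Bigl\{1,\ \sum_{y\in\Pi}e^{-\epsilon\max\{L,d(x,y)\}}\Bigr\}.
\]
Choose an optimal measure $\nu$ on $Z$, depending only on the positions. Its
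atoms have mass at most $1$, and $\nu(C_y)\leq D(C_y)$. Any cell meeting $Z$
has $y\in A^{r+L}$. So
\[
e^{-\epsilon R}D(Z)-\sum_{x\in Z}p_x
\leq\E\Bigl[\sum_{y\in\Pi\cap A^{r+L}}D(C_y)\Bigm|\text{positions}\Bigr].
\]
By Mecke's formula, Jensen's inequality and~\eqref{eq:tail}, we have
$\E\sum_{x\in Z}p_x\leq\int_{A^r}b'\d m$. Now take expectations and
apply~\eqref{eq:mecke} and~\eqref{eq:sample}.
\end{proof}

\section{The Weyl law}
\label{S_main}

\begin{thm}
\label{thm:main}
Let $(X,d,m)$ be weakly $\alpha$-regular. Suppose that its sceneries converge
in distribution to $(P_x)$ as $t\to\infty$, either through all real values or
along a sequence. Then $\theta(P_x)$ is essentially bounded and almost
everywhere positive, and in the same limit:
\begin{enumerate}[(i)]
\item $t^{-\alpha}D(tA)\to\int_A\theta(P_x)\d m(x)$ for every compact
$A\subseteq X$;
\item for every compact $A\subseteq X$ with $m(A)>0$, all maximising measures
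of $tA$ converge to the normalised restriction of $\theta(P_x)\d m(x)$ to $A$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\sigma^-(A)$ and $\sigma^+(A)$ for the lower and upper limits of
$t^{-\alpha}D(tA)$. We begin with two crude bounds:
\begin{equation}
\label{eq:crude}
\int_A\frac{\d m}{\tau(0)M}\leq\sigma^-(A)\leq\sigma^+(A)\leq Cm(A),
\qquad C=e^4/c.
\end{equation}
The first follows from~\eqref{eq:zero}, applied to $t^\alpha m$ on $tA$,
and~\eqref{eq:tail}. For the last, take a maximal subset of $A$ whose points
are more than $2/t$ apart. The balls of radius $1/t$ about these points are
disjoint, so there are at most $t^\alpha m(A^{1/t})/c$ of them. The balls of
radius $2/t$ cover $A$. Now use Lemma~\ref{lem:basic}(\ref{b:sub}) and the fact
that $m(A^s\setminus A)\to0$ as $s\to0$.

Next, fix the parameters $p=(r,\lambda,R,\epsilon,L)$, where $1/r$, $\lambda$,
$R$, $1/\epsilon$ and $L$ are positive integers. Apply
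Propositions~\ref{prop:lower} and~\ref{prop:upper} to $(X,td,t^\alpha m)$ and
divide by $t^\alpha$. The quantities $\kappa$, $b$ and $b'$ do not depend on
$t$, the integrands are bounded, and the neighbourhoods of $A$ shrink to $A$.
By Lemma~\ref{lem:cts}, we may use~\eqref{eq:scenery} with $f=1_A$ and
$\Phi=F$. We obtain
\begin{equation}
\label{eq:sandwich}
\int_A\rho_p^-\d m\leq\sigma^-(A)\leq\sigma^+(A)\leq\int_A\rho_p^+\d m,
\end{equation}
where
\[
\rho_p^-(x)=\frac{P_x(F)-b(x)}{1+r},\qquad
\rho_p^+(x)=\kappa\bigl(P_x(F)+b'(x)\bigr).
\]

Inequalities~\eqref{eq:crude} and~\eqref{eq:sandwich} hold for all compact $A$,
and there are countably many choices of $p$. So by inner regularity, at almost
every point we have $\rho_p^-\leq\min\{C,\rho_{p'}^+\}$ for all $p$ and $p'$.

Consider such a point $x$ with $M(x)<\infty$, and take iterated limits in the
order $L\to\infty$, $\epsilon\to0$, $R\to\infty$, $\lambda\to\infty$, $r\to0$.
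In this limit $b(x)$ and $b'(x)$ tend to $0$, and $\kappa$ tends to $1$. So the
iterated upper limit of $\rho_p^-(x)$ is $\theta(P_x)$, and the iterated lower
limit of $\rho_p^+(x)$ is at most $\theta(P_x)$. It follows that
$\theta(P_x)\leq C$ and that
\[
\rho_p^-(x)\leq\theta(P_x)\leq\rho_p^+(x)\quad\text{for every }p.
\]

Thus $\sigma^-(A)$, $\sigma^+(A)$ and $\int_A\theta(P_x)\d m(x)$ all lie
between the outer terms of~\eqref{eq:sandwich}. Finally,
\[
\rho_p^+-\rho_p^-=\bigl(\kappa(1+r)-1\bigr)\rho_p^-+\kappa(b+b')
\leq\bigl(\kappa(1+r)-1\bigr)C+\kappa(b+b').
\]
By bounded convergence, the integral of the right-hand side can be made
arbitrarily small by choosing $r$, $\lambda$, $R$, $\epsilon$ and $L$ in turn.
This proves~(i). Positivity of $\theta(P_x)$ now follows
from~\eqref{eq:crude}, and~(ii) follows from Lemma~\ref{lem:uniform}.
\end{proof}

For Ahlfors regular spaces, this accounts for every limit of maximising
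measures.

\begin{cor}
\label{cor:all}
Let $(X,d,m)$ be Ahlfors regular, and choose maximising measures $\mu_t$ on
$tX$. The limit points of $\mu_t$ as $t\to\infty$ are exactly the
normalisations of the measures $\theta(P_x)\d m(x)$, where $(P_x)$ ranges over
the subsequential limits in distribution of the sceneries.

In particular, $m/m(X)$ is the uniform measure of $X$ if and only if
$x\mapsto\theta(P_x)$ is essentially constant for each such limit.
\end{cor}

\begin{proof}
The spaces $S_t(x)$ with $t\geq1$ are uniformly doubling, and the masses of
their unit balls are bounded above and below. By Gromov's compactness theorem,
they lie in a compact subset of $\MM$~\cite{GMS}. By Prokhorov's theorem and
disintegration, every sequence of scales tending to $\infty$ therefore has a
subsequence along which the sceneries converge in distribution. Now apply
Theorem~\ref{thm:main}.
\end{proof}

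The next result bears on Question~1 of~\cite{LR}, concerning products.

\begin{cor}
\label{cor:constant}
Suppose that the sceneries of a weakly regular space $(X,d,m)$ converge in
distribution as $t\to\infty$, and that $P_x$ does not depend on $x$. Then the
uniform measure of $X$ is $m/m(X)$. The uniform measure of a product of two
such spaces, with the sum metric, is the product of their uniform measures.
\end{cor}

\begin{proof}
The first statement is immediate from Theorem~\ref{thm:main}. A product of
weakly regular spaces is weakly regular, and its sceneries are the products of
the sceneries of the factors. The product map $\MM\times\MM\to\MM$ is
continuous, and products of convergent measures converge. So the first
statement applies to the product.
\end{proof}

\begin{example}
Regularity alone does not guarantee a uniform measure. On
$Z=\{0,1\}^{\mathbb N}$, put $d(x,y)=\beta^{-j}$, where $j$ is the length of the
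common prefix of $x$ and $y$. If $\beta^{k+1/4}\leq t\leq\beta^{k+3/4}$, then
\[
\Bigl(1+\sum_{i\geq0}2^ie^{-\beta^{i+1/4}}\Bigr)^{-1}
\leq2^{-k-1}D(tZ)\leq e^{\beta^{-1/4}}.
\]
Here the lower bound is~\eqref{eq:zero} for the coin-tossing measure, and the
upper bound comes from covering $Z$ by $2^{k+1}$ cylinders. Both bounds are
near $1$ when $\beta$ is large. Let $X$ be a disjoint union of $Z$ and
$\sqrt\beta\,Z$, which is Ahlfors regular. By
Lemma~\ref{lem:basic}(\ref{b:restrict}) and~(\ref{b:super}), for large $k$ the
mass $\mu_t(Z)$ is near $1/2$ at $t=\beta^{k+1/4}$ and near $1/3$ at
$t=\beta^{k+3/4}$.
\end{example}

\section{Spaces with tangents}
\label{S_rect}

We regard an $n$-dimensional normed space $V$ as an element of $\MM$, with
measure $\HH^n$ and base point $0$.

\begin{prop}
\label{prop:normed}
We have $\theta(V)\geq1/(n!\,\omega_n)$, with equality if and only if $V$
embeds isometrically in $L^1$.
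\end{prop}

\begin{proof}
Let $Q_t$ be the ball of radius $t$ about $0$. The space $Q_1$ is Ahlfors
regular, and its sceneries converge to $V$ at interior points. So by
Theorem~\ref{thm:main}, $D(Q_t)/\HH^n(Q_t)\to\theta(V)$.

Put $k(x)=e^{-\|x\|}$ and $a=\int k\d\HH^n=n!\,\omega_n$. For $\xi\in V^*$, put
$\hat k(\xi)=\int k(x)\cos\xi(x)\d\HH^n(x)$. It is classical that $V$ embeds
isometrically in $L^1$ if and only if $k$ is positive definite, that is,
$\hat k\geq0$ (\cite{Koldobsky}, Chapter~6).

Given $\xi\neq0$, let $\nu$ be the measure on $Q_t$ with density
$1+\cos\xi(x)$. By the Riemann--Lebesgue lemma, $\nu(Q_t)/\HH^n(Q_t)\to1$, and
for each $z\in V$,
\[
\frac{1}{\HH^n(Q_t)}\int_{Q_t\cap(Q_t-z)}\bigl(1+\cos\xi(x)\bigr)
\bigl(1+\cos\xi(x+z)\bigr)\d\HH^n(x)\to1+\tfrac12\cos\xi(z).
\]
Integrating against $k(z)$ gives
$\ip{\nu}{\nu}/\HH^n(Q_t)\to a+\hat k(\xi)/2$. Hence by~\eqref{eq:two},
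\[
\theta(V)\geq\frac{1}{a+\hat k(\xi)/2}.
\]
Letting $\xi\to\infty$ shows that $\theta(V)\geq1/a$, and the inequality is
strict if $\hat k$ is negative somewhere.

Now suppose that $\hat k\geq0$, so that $\ip{-}{-}$ is positive semidefinite on
signed measures. Let $A\subseteq V$ be compact, let $\pi$ be the restriction of
$\HH^n$ to $A^s$, and put $a_s=\int_{Q_s}k\d\HH^n$. Then $K\pi\leq a$
everywhere and $K\pi\geq a_s$ on $A$. For any finite measure $\nu$ on $A$, the
Cauchy--Schwarz inequality gives
$a_s^2\nu(A)^2\leq\ip{\nu}{\nu}\,a\HH^n(A^s)$. So
\begin{equation}
\label{eq:sausage}
D(A)\leq a\HH^n(A^s)/a_s^2.
\end{equation}
Taking $A=Q_t$, and letting $t\to\infty$ and then $s\to\infty$, gives
$\theta(V)\leq1/a$.
\end{proof}

A metric space is \demph{$n$-rectifiable} if it is covered, up to an
$\HH^n$-null set, by countably many Lipschitz images of subsets of $\R^n$.
Suppose that $X$ is compact and $n$-rectifiable, with $\HH^n(X)<\infty$. By a
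theorem of Kirchheim (\cite{Kirchheim}, Theorem~9; see also~\cite{Bate}), for
almost every $x$ we have $\HH^n(B(x,s))/s^n\to\omega_n$ as $s\to0$, and
$(X,td,t^n\HH^n,x)$ converges to an $n$-dimensional normed space $T_xX$.

\begin{thm}
\label{thm:rect}
Let $X$ be a nonempty compact $n$-rectifiable metric space with
$\HH^n(X)<\infty$. Suppose that for some $c>0$, we have
$\HH^n(B(x,s))\geq cs^n$ for all $x\in X$ and $s\leq1$.
\begin{enumerate}[(i)]
\item The uniform measure of $X$ exists, and is the normalisation of
$\theta(T_xX)\d\HH^n(x)$.
\item We have
\[
\lim_{t\to\infty}\frac{D(tX)}{t^n}\geq\frac{\HH^n(X)}{n!\,\omega_n},
\]
with equality if and only if almost every $T_xX$ embeds isometrically in $L^1$.
In that case, the uniform measure is normalised Hausdorff measure.
\item Equality always holds in~(ii) when $n\leq2$.
\end{enumerate}
\end{thm}

\begin{proof}
By Kirchheim's theorem, $(X,d,\HH^n)$ is weakly $n$-regular and its sceneries
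converge almost everywhere. Parts~(i) and~(ii) follow from
Theorem~\ref{thm:main} and Proposition~\ref{prop:normed}. Part~(iii) holds
because every normed space of dimension at most two embeds isometrically in
$L^1$ (\cite{Koldobsky}, Chapter~6).
\end{proof}

\begin{example}
A compact non-collapsed $\mathrm{RCD}(K,n)$ space is $n$-rectifiable, has
Euclidean tangents almost everywhere, and satisfies the lower volume bound by
the Bishop--Gromov inequality~\cite{DG}. So maximum diversity determines its
volume, and its uniform measure is normalised volume. This class includes the
closed Riemannian manifolds and their non-collapsed limits under a lower Ricci
bound.
\end{example}

\begin{example}
Part~(iii) fails for $n=3$, and the uniform measure need not then be Hausdorff
measure. In $\ell_\infty^3$, give weight $w_i=3$ to the two points
$(\pm1,0,0)$, and weight $w_i=-2$ to the three points $(0,1,\pm1)$ and
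$(0,-1,0)$. The weights sum to $0$, and
$\sum_{i<j}w_iw_j\|x_i-x_j\|=6$. In $L^1$, such a sum is never positive. Hence
no norm sufficiently close to that of $\ell^3_\infty$ embeds in $L^1$.

Choose such a norm $\|\cdot\|$ that is smooth and strongly convex. Let $\chi$
be a smooth function from the $3$-torus to $[0,1]$ that is $0$ on one nonempty
open set and $1$ on another. Then
$(\chi(x)\|v\|^2+(1-\chi(x))\|v\|_2^2)^{1/2}$ is a smooth Finsler metric. By
Proposition~\ref{prop:normed}, the density of its uniform measure with respect
to $\HH^3$ takes different constant values on the two open sets.
\end{example}

\begin{example}
Let $X$ be a closed connected equiregular sub-Riemannian manifold, and let $m$
be a smooth positive volume. Then $X$ is Ahlfors regular, and at each point
its sceneries converge to a Carnot group $G_x$ with a Haar
measure~\cite{Bellaiche,GJ}. So the uniform measure exists, and is the
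normalisation of $\theta(G_x)\d m(x)$. If $X$ is a contact $3$-manifold and $m$
is its Popp volume, then every $G_x$ is the Heisenberg group with its Popp
volume. The uniform measure is then the normalisation of $m$.
\end{example}

\section{Limit sets}
\label{S_limit}

We next consider fractals whose sceneries need not converge at typical points.
Convergence in distribution comes from mixing of a geodesic flow.

Let $N$ be a complete simply connected Riemannian manifold with pinched
sectional curvature at most $-1$. Let $\Gamma$ be a torsion-free,
non-elementary, convex cocompact group of isometries of $N$, with limit set
$\Lambda\subseteq\partial N$ and critical exponent $\delta$. For $p\in N$, the
Gromov product defines the \demph{visual metric}
$d_p(\xi,\eta)=e^{-(\xi|\eta)_p}$ on $\Lambda$. The Patterson--Sullivan measure
$m_p$ is Ahlfors $\delta$-regular for $d_p$, and is a constant multiple of
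Hausdorff measure~\cite{Sullivan,Bourdon}. Writing
$\beta_\eta(p,q)=\lim_{z\to\eta}(d(p,z)-d(q,z))$, we have
\begin{equation}
\label{eq:conformal}
d_q(\eta,\eta')=e^{(\beta_\eta(p,q)+\beta_{\eta'}(p,q))/2}d_p(\eta,\eta'),
\qquad
\mathrm{d}m_q(\eta)=e^{\delta\beta_\eta(p,q)}\d m_p(\eta).
\end{equation}

Assume that the geodesic flow $(g^s)$ on $\Gamma\backslash T^1N$ is mixing for
the Bowen--Margulis probability measure $m_{\mathrm{BM}}$. This is automatic if
$N$ has constant curvature, if $N$ is a surface, or if $\Gamma\backslash N$ is
compact~\cite{Babillot,Roblin}. Fix $o\in N$, and let $v_\xi$ be the unit
vector at $o$ pointing to $\xi$. Mixing implies that large spheres
equidistribute~\cite{Roblin,PP}: as $s\to\infty$,
\begin{equation}
\label{eq:spheres}
\int f(\xi)G(g^sv_\xi)\d m_o(\xi)\to\int f\d m_o\int G\d m_{\mathrm{BM}}
\end{equation}
for all continuous $f$ on $\Lambda$ and compactly supported continuous $G$ on
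$\Gamma\backslash T^1N$.

\begin{thm}
The space $(\Lambda,d_o)$ obeys the Weyl law with exponent $\delta$ and measure
a positive multiple of $m_o$. Its uniform measure is the normalised
Patterson--Sullivan measure.
\end{thm}

\begin{proof}
Let $v$ be a unit vector at $p\in N$, whose geodesic has endpoints $v^-$ and
$v^+\in\Lambda$. For $s\in[0,\infty]$, let $q$ be the point at distance $s$
from $p$ in the direction of $v^-$; thus $q=v^-$ if $s=\infty$. Put
$w(\eta)=e^{(q|\eta)_p}$. Define $W(v,s)\in\MM$ to be the set
$\Lambda\setminus\{q\}$ with metric $w(\eta)w(\eta')d_p(\eta,\eta')$, measure
$w^{2\delta}m_p$ and base point $v^+$.

For finite $s$, we have $2(q|\eta)_p=s+\beta_\eta(p,q)$. So
by~\eqref{eq:conformal}, $W(v,s)=(\Lambda,e^sd_q,e^{\delta s}m_q,v^+)$. In
particular,
\begin{equation}
\label{eq:flow}
S_{e^s}(\xi)=W(g^sv_\xi,s).
\end{equation}
The metric of $W(v,\infty)$ is the limit of these, the Hamenst\"adt metric.

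The map $W$ is $\Gamma$-invariant in $v$, and it is continuous at each point
$(v,\infty)$. Indeed, let $(v_k,s_k)\to(v,\infty)$. By continuity of the Gromov
product, the metrics, and the densities of the measures with respect to $m_p$,
converge uniformly on compact subsets of $\Lambda\setminus\{v^-\}$. The base
points converge too. Since $w(v^+)=1$, the distance from $\eta$ to the base
point is $w(\eta)d_p(\eta,v^+)$, and in $W(v_k,s_k)$ this tends to $\infty$ as
$k\to\infty$ and $\eta\to v^-$. So for large $k$, the balls of any given radius
about the base points lie in a fixed compact subset of
$\Lambda\setminus\{v^-\}$. This gives pointed measured Gromov--Hausdorff
convergence.

By convex cocompactness, there is a compact set $\Omega$ in
$\Gamma\backslash\{v: v^+\in\Lambda\}$ containing $\supp m_{\mathrm{BM}}$ and
the images of all $g^sv_\xi$ with $s\geq0$ and $\xi\in\Lambda$. Let $\Phi$ be
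bounded and continuous on $\MM$. Then $\Phi(W(v,s))$ converges to the
continuous function $G(v)=\Phi(W(v,\infty))$, uniformly on $\Omega$. Extend $G$
from $\Omega$ to a compactly supported continuous function.
Then~\eqref{eq:spheres} and~\eqref{eq:flow} give~\eqref{eq:scenery}, where
every $P_\xi$ is the law of $W(v,\infty)$ under $m_{\mathrm{BM}}$.
Theorem~\ref{thm:main} now applies, with constant density.
\end{proof}

In the ball model of hyperbolic space with $o$ the centre, $d_o$ is half the
Euclidean distance. So the theorem covers the limit sets of Schottky groups and
of convex cocompact quasi-Fuchsian groups, as subsets of the round sphere in
Euclidean space.

\section{Random spaces}
\label{S_random}

Let $d$ be a random continuous pseudometric on a closed interval of $\R$,
possibly unbounded. Let $Y$ be the associated metric space, $\eta$ the quotient
map onto $Y$, and $m$ the image of Lebesgue measure under $\eta$. We think of
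$\eta$ as a random curve and $m$ as its occupation measure.

A statement about limits as $t\to\infty$ holds \demph{in probability} if every
sequence of scales tending to $\infty$ has a deterministic subsequence along
which it holds almost surely. For real random variables, this is the usual
notion. For a Weyl law, it asks that a single null set serve for all compact
subsets.

Regularity will be replaced by a moment bound. Given $t>0$ and
$\epsilon\in(0,1]$, call a compact interval $I$ \demph{wild} if
$t\diam\eta(I)>\epsilon$, and \demph{tame} otherwise. A tame interval satisfies
$D(t\eta(I))\leq e$. Put $w(I)=D(t\eta(I))$ if $I$ is wild, and $w(I)=0$ if $I$
is tame.

\begin{lem}
\label{lem:wild}
Suppose that $\E\,d(u,v)^p\leq C|u-v|^{p/\alpha}$ for all $u$ and $v$, where
$p>\alpha\geq1$. Then $\E\,w(I)\leq C_\epsilon(t^\alpha|I|)^{p/\alpha}$, where
$C_\epsilon$ does not depend on $t$ or $I$.
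\end{lem}

\begin{proof}
Kolmogorov's chaining argument gives
$\E(\diam\eta(I))^p\leq C'|I|^{p/\alpha}$ for all $I$. If $I$ is wild, bisect
it, and keep bisecting the wild pieces. By uniform continuity, this stops. The
final pieces are tame, and their number is at most twice the number of wild
dyadic subintervals of $I$. So by subadditivity and Markov's inequality,
\[
\E\,w(I)\leq2e\sum_{k\geq0}2^kC'\epsilon^{-p}t^p(2^{-k}|I|)^{p/\alpha}.
\]
The series converges because $p>\alpha$.
\end{proof}

\begin{thm}
\label{thm:curves}
Let $\alpha\geq1$, and let $d$ be a random continuous pseudometric on $\R$ such
that:
\begin{enumerate}[(a)]
\item $d(s+\cdot\,,s+\cdot)$ and $a^{-1/\alpha}d(a\,\cdot\,,a\,\cdot)$ have the
same law as $d$, for all $s\in\R$ and $a>0$;
\item $\E\,d(0,1)^p<\infty$ for some $p>\alpha$;
\item almost surely, $d(0,s)\to\infty$ as $|s|\to\infty$.
\end{enumerate}
Then the following hold.
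\begin{enumerate}[(i)]
\item In probability, all maximising measures of $t\eta[0,1]$ converge to the
image under $\eta$ of Lebesgue measure on $[0,1]$.
\item If the law of $d$ is ergodic under each nonzero shift, then there is a
constant $\theta\in(0,\infty)$ such that, in probability, $Y$ obeys the Weyl
law with exponent $\alpha$ and measure $\theta m$.
\end{enumerate}
\end{thm}

\begin{proof}
By~(a) and~(b), Lemma~\ref{lem:wild} applies.

\emph{Intervals.} The process $G(u,v)=D(\eta[u,v])$ is stationary, subadditive
by Lemma~\ref{lem:basic}(\ref{b:sub}), and integrable by
Lemma~\ref{lem:wild}. By Kingman's theorem~\cite{Kingman}, $G(0,k)/k$ converges
almost surely and in $L^1$ to a random variable $\theta$ that is invariant
under the unit shift. Hence $G(j,j+k)/k\to\theta$ in $L^1$, uniformly in
$j\in\mathbb Z$. By monotonicity of $D$, for all real $u<v$,
\begin{equation}
\label{eq:kingman}
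G(uT,vT)/T\to(v-u)\theta\quad\text{in }L^1\text{ as }T\to\infty.
\end{equation}
By~(a), when $T=t^\alpha$ the variables on the left have the same joint law as
the variables $t^{-\alpha}D(t\eta[u,v])$.

\emph{Positivity.} Put $\xi_k=\log(2^{-k\alpha}m(B(\eta(0),2^k)))$. This is
finite by continuity and~(c), and it is a stationary sequence by~(a). Moreover,
$\xi_1-\xi_0\geq-\alpha\log2$. Truncate $\xi_0$ and $\xi_1$ to $[-n,n]$. The
difference of the truncations has mean $0$ and is at least $-\alpha\log2$, so
its positive part has mean at most $\alpha\log2$. By Fatou's lemma,
$\xi_1-\xi_0$ is integrable. By Birkhoff's theorem, $\xi_k=O(k)$ almost surely.

Thus the masses of balls grow at most polynomially, and the stationary process
$Z(u)=\int_\R e^{-d(u,v)}\d v$ is finite. Now~\eqref{eq:zero} gives
$G(0,T)\geq\int_0^T\min\{1,1/Z(u)\}\d u$. By Birkhoff's theorem again,
$\theta>0$ almost surely.

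\emph{Part~(i).} We now know that $D(t\eta[u,v])/D(t\eta[0,1])\to v-u$ in
probability. Pass to a subsequence along which this holds almost surely for all
rational $u<v$. Given a compact set $A\subseteq\eta[0,1]$, cover
$J=\eta^{-1}(A)\cap[0,1]$ by finitely many closed rational intervals of total
length close to $|J|$. Subadditivity gives
$\limsup D(tA)/D(t\eta[0,1])\leq|J|$, and Lemma~\ref{lem:uniform} applies.

\emph{Part~(ii).} Here $\theta$ is constant. Given $\delta>0$ and a positive
integer $T$, a \emph{block} will mean an interval
$[j\delta t^{-\alpha},(j+1)\delta t^{-\alpha}]$, with $j\in\mathbb Z$, that
meets $[-T,T]$. Put
\[
W_t=t^{-\alpha}\sum_{\text{blocks }I}w(I).
\]
By scaling, the ergodic theorem for the shift by $\delta$, and
Lemma~\ref{lem:wild}, $W_t$ converges in probability to a constant that is at
most $2TC_\epsilon\delta^{p/\alpha-1}$. Pass to a subsequence along which,
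almost surely, this holds for all $T$ and all rational $\epsilon$ and $\delta$,
and $t^{-\alpha}D(t\eta[u,v])\to\theta(v-u)$ for all rational $u<v$.

Let $A\subseteq Y$ be compact. By~(c), the set $J=\eta^{-1}(A)$ is compact, and
so lies in some $[-T,T]$. Covering it by rational intervals as before gives
$\limsup t^{-\alpha}D(tA)\leq\theta|J|=\theta m(A)$.

For the opposite inequality, let $\gamma>0$. Choose a finite union $H$ of
closed rational intervals in $[-T,T]\setminus J$ with
$|H|\geq2T-|J|-\gamma$. Then $[-T,T]$ is covered by four sets:
\begin{itemize}
\item the union of the tame blocks meeting $J$, whose image lies within
$\epsilon/t$ of $A$;
\item the set $H$;
\item the union of the wild blocks;
\item the union of the tame blocks disjoint from $J$ and not contained in $H$,
of which there are at most $\gamma t^\alpha/\delta+O(1)$.
\end{itemize}
Apply Lemma~\ref{lem:basic}(\ref{b:sub}) and~(\ref{b:near}), divide by
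$t^\alpha$, and pass to the limit. We find that
\[
2T\theta\leq e^{2\epsilon}\liminf t^{-\alpha}D(tA)+\theta(2T-|J|)
+2TC_\epsilon\delta^{p/\alpha-1}+e\gamma/\delta.
\]
Letting $\gamma$, then $\delta$, then $\epsilon$ tend to $0$ gives
$\liminf t^{-\alpha}D(tA)\geq\theta m(A)$.
\end{proof}

\begin{example}[Brownian motion]
For $n\geq3$, two-sided Brownian motion in $\R^n$ satisfies all the hypotheses
of Theorem~\ref{thm:curves}, with $\alpha=2$.

In the plane, (c) fails, but the conclusion of~(i) holds almost surely. For
compact $A\subseteq\R^2$, Lemma~\ref{lem:basic}(\ref{b:near})
and~\eqref{eq:zero} give $D(A)\geq e^{-2r}\HH^2(A^r)/2\pi$,
while~\eqref{eq:sausage} bounds $D(A)$ above. The Wiener sausage satisfies
$\log(1/s)\,\HH^2(\eta[u,v]^s)\to\pi(v-u)$ almost surely as
$s\to0$~\cite{LeGall86}. Apply the two bounds to $t\eta[u,v]$, with $r$ small
and $s$ large. They give $D(t\eta[u,v])\sim(v-u)t^2/(2\log t)$, and the proof
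of~(i) goes through.
\end{example}

\begin{example}[SLE]
Let $\kappa\in(0,8)$, and let $\eta$ be a two-sided whole-plane
$\mathrm{SLE}_\kappa$ from $\infty$ to $\infty$ through $0$, in its natural
parametrisation. Zhan~\cite{Zhan} shows that $\eta$ has stationary increments
and is self-similar of index $1/\alpha$, where $\alpha=1+\kappa/8$, and that
$|\eta(1)|$ has all positive moments. By Theorem~\ref{thm:curves}(i), the
maximising measures of the planar set $\eta[0,1]$ converge in probability to
its natural length measure.
\end{example}

\begin{example}[Liouville quantum gravity]
\label{eg:lqg}
Let $\gamma\in(0,2)$. Take a $\gamma$-quantum cone with its Liouville
metric~\cite{GM}, which is a proper metric of dimension $d_\gamma$. Let $\eta$
be an independent whole-plane space-filling $\mathrm{SLE}_{16/\gamma^2}$ from
$\infty$ to $\infty$, parametrised by quantum area, with $\eta(0)=0$. Then $Y$
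is the cone and $m$ is its area measure.

Duplantier, Miller and Sheffield~\cite{DMS} prove that the law of the decorated
surface is unchanged by recentring at $\eta(s)$, and by adding a constant to
the field. Adding a constant multiplies areas by some $a$ and distances by
$a^{1/d_\gamma}$. So~(a) holds with $\alpha=d_\gamma$. They also prove that the
decorated surface is determined by a two-sided Brownian motion, whose
increments are shifted when the surface is recentred. So each nonzero shift is
ergodic. Gwynne and Sung~\cite{GS} prove that $\diam\eta[0,1]$ has all positive
moments, which gives~(b). Properness gives~(c).

Hence, in probability, $t^{-d_\gamma}D(tA)\to\theta_\gamma m(A)$ for all
compact $A$, where $\theta_\gamma$ is a positive constant. By
Lemma~\ref{lem:uniform}, the maximising measures of any compact set of positive
area converge in probability to normalised quantum area. For
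$\gamma=\sqrt{8/3}$, the cone is the Brownian plane as a metric measure space,
up to deterministic scale factors~\cite{MS,GM}.
\end{example}

The Brownian sphere is not self-similar, but it is locally a Brownian plane. It
is the space $Y$ associated with a random continuous pseudometric on $[0,1]$,
with volume measure $m$ and root $\eta(0)$. We use three facts about it.
\begin{enumerate}[(1)]
\item $\E\,d(u,v)^8\leq C|u-v|^2$, by the standard bound of $d$ in terms of the
Brownian snake~\cite{LeGall07}.
\item Moving the root to a point sampled from $m$ does not change the law of
the pointed metric measure space (\cite{LeGall10}, Section~8).
\item For each $\gamma>0$, there are $r>0$ and a coupling with the Brownian
plane under which, with probability at least $1-\gamma$, the balls of radius
$r$ about the roots are isometric~\cite{CL}. The isometry is obtained by
matching the two parametrisations, so it preserves volume.
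\end{enumerate}

\begin{thm}
In probability, the Brownian sphere obeys the Weyl law with exponent $4$ and
measure $\theta m$, for a constant $\theta\in(0,\infty)$. Hence all its
maximising measures converge in probability to the volume measure.
\end{thm}

\begin{proof}
By Example~\ref{eg:lqg}, we may work along a subsequence for which the Brownian
plane almost surely obeys the Weyl law, with constant $\theta$. Call an open
subset of $Y$ \emph{good} if $t^{-4}D(tA)\to\theta m(A)$ for all its compact
subsets $A$. Let $U$ be the union of the good sets. By~(3), the root lies in
$U$ almost surely. So by~(2), $m(U)=1$ almost surely.

Any compact $A\subseteq Y$ contains finitely many disjoint compact sets, each
lying in a good set, of total measure arbitrarily close to $m(A)$. By
Lemma~\ref{lem:basic}(\ref{b:super}),
\begin{equation}
\label{eq:sphere}
\liminf t^{-4}D(tA)\geq\theta m(A).
\end{equation}

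Next we bound $D(tY)$ above. Define $W_t$ as in the proof of
Theorem~\ref{thm:curves}, with $\epsilon=1$ and with the blocks intersected
with $[0,1]$. By~(1) and Lemma~\ref{lem:wild}, $\E\,W_t\leq C''\delta$ whenever
$\delta\leq1\leq t$. The set $\eta^{-1}(Y\setminus U)$ is compact and null, so
for any $\gamma>0$ it lies in a finite union $J$ of relatively open intervals
with $|J|<\gamma$. Covering $\overline J$ by blocks gives
\[
t^{-4}D(t\eta(\overline J))\leq e\gamma/\delta+W_t+o(1).
\]
The compact set $\eta([0,1]\setminus J)$ lies in $U$. Using small balls with
null boundaries, we can cover it by finitely many compact sets, each lying in a
good set, whose overlaps are null. Their measures sum to at most $1$. Since
$\gamma$ is arbitrary, subadditivity gives
\[
\limsup\bigl(t^{-4}D(tY)-W_t\bigr)\leq\theta\quad\text{almost surely.}
\]
As $\delta$ is arbitrary too, Markov's inequality and~\eqref{eq:sphere} show
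that $t^{-4}D(tY)\to\theta$ in probability along our subsequence. Pass to a
further subsequence along which this holds almost surely.

Finally, let $A$ be compact, and choose a compact set
$A'\subseteq Y\setminus A$ of measure close to $1-m(A)$. By
Lemma~\ref{lem:basic}(\ref{b:super}),
$D(tA)\leq D(tY)-D(tA')+o(1)$. Applying~\eqref{eq:sphere} to $A'$ gives
$\limsup t^{-4}D(tA)\leq\theta m(A)$. This proves the Weyl law, and
Lemma~\ref{lem:uniform} gives the last statement.
\end{proof}

Le Gall showed that the same measure is a multiple of the Hausdorff measure
with gauge $s^4\log\log(1/s)$~\cite{LeGall22}. In particular, the Brownian
sphere has $\HH^4$-measure zero. Maximum entropy recovers its volume without
any choice of gauge.

\section{Open questions}
\label{S_open}

(1)~We have computed $\theta$ only for normed spaces that embed in $L^1$. What
is its value for $\ell_\infty^3$, for the Heisenberg group, or for the Brownian
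plane?

(2)~The proof of Proposition~\ref{prop:normed} shows that in a normed space not
embedding in $L^1$, an oscillating density has greater diversity than a
constant one. Are the maximising measures of large balls then asymptotically
periodic, or discrete?

(3)~Do the Weyl laws of Section~\ref{S_random} hold almost surely as
$t\to\infty$ through all real values?

(4)~Does every compact real-analytic sub-Riemannian manifold have a uniform
measure? Without equiregularity, Theorem~\ref{thm:main} need not apply, and the
singular set may carry most of the diversity.

\end{document}
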